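\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Graphs of prescribed nonlocal mean curvature]{Sharp regularity of graphs of prescribed nonlocal mean curvature with continuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when an interior gradient estimate holds for the prescribed nonlocal mean curvature equation
$$
{\rm PV}\int_{\R^{n+1}}(\chi_{E^c}-\chi_E)(X+Z)\,K(Z)\,dZ=f(X),\qquad X\in\partial E,
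$$
where $E$ is the subgraph of a function $u$ and $K$ is an even, possibly anisotropic, Lipschitz kernel comparable to $|Z|^{-n-1-s}$. If $f$ has modulus of continuity $\omega$ and is nonincreasing in the vertical variable, then $u$ inherits the modulus $\omega$. All such solutions are locally Lipschitz if and only if
$$
\int_0^1\frac{dr}{\omega(r)^{2+s}}=\infty .
$$
In particular, $\beta$-H\"older data give classical solutions when $\beta\geq\frac1{2+s}$, while for $\beta<\frac1{2+s}$ the optimal regularity is $C^{0,\beta}$. The results apply to viscosity and to weak solutions. They extend the gradient estimate of Cabr\'e and Cozzi \cite{CC}, which treats $f=0$ and the isotropic kernel, and show that anisotropic nonlocal minimal graphs with smooth kernels are smooth in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns graphs whose nonlocal mean curvature is prescribed. The equation is quasilinear, has order $1+s$, and loses its ellipticity where the graph is steep. Let $n\geq1$, $N=n+1$ and $s\in(0,1)$, and write points of $\R^N$ as $X=(x,x_N)$. The nonlocal mean curvature of a set $E\subset\R^N$ at $X\in\partial E$ is
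$$
H_E(X)={\rm PV}\int_{\R^N}(\chi_{E^c}-\chi_E)(X+Z)\,K(Z)\,dZ .
$$
The kernel is locally Lipschitz away from the origin and satisfies, for some $0<\lambda\leq\Lambda$,
\begin{equation}\label{kernel}
K(Z)=K(-Z),\qquad \frac{\lambda}{|Z|^{N+s}}\leq K(Z)\leq\frac{\Lambda}{|Z|^{N+s}},\qquad |\nabla K(Z)|\leq\frac{\Lambda}{|Z|^{N+s+1}} .
\end{equation}
It need not be radial or homogeneous. For measurable $u:\R^n\to\R$, let $\cH u(x)$ be the curvature of $\{x_N\leq u\}$ at $(x,u(x))$. No growth condition on $u$ is needed for this. We study
\begin{equation}\label{eq}
\cH u(x)=f(x,u(x))\quad\text{in } B_2 ,
\end{equation}
where $B_r$ denotes a ball in $\R^n$. Balls in $\R^N$ are written $\cB_r$. By a \emph{modulus} we mean a concave increasing homeomorphism $\omega$ of $[0,\infty)$. We assume that $f:B_2\times\R\to\R$ is bounded and that
\begin{equation}\label{data}
f \text{ is nonincreasing in } x_N,\qquad |f(X)-f(Y)|\leq\omega(|X-Y|).
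\end{equation}
The model case is $f=f(x)$. Viscosity solutions, which are continuous in $B_2$, are introduced in Definition~\ref{Dvisc}. Here is our main result.

\begin{thm}\label{T1}
Let $K$ satisfy \eqref{kernel} and let $\omega$ be a modulus. In {\rm(i)} and {\rm(ii)}, let $f$ satisfy \eqref{data} and let $u$ be a viscosity solution to \eqref{eq} with $M=\osc_{B_2}u<\infty$.
\begin{itemize}
\item[(i)] There is $C=C(n,s,\lambda,\Lambda)$ such that
$$
|u(x)-u(y)|\leq C(1+M)^{n+1+s}\big(\omega(|x-y|)+|x-y|\big)\quad\text{for } x,y\in\bar B_1 .
$$
\item[(ii)] If
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)^{2+s}}=\infty,
\end{equation}
then $u\in C^{0,1}(\bar B_1)$. Its Lipschitz constant is bounded in terms of $n,s,\lambda,\Lambda,\omega,M$ and $\|f\|_\infty$.
\item[(iii)] If \eqref{osgood} fails, there are a bounded $f=f(x_1)$ satisfying \eqref{data} and a solution $u$ to \eqref{eq}, whose graph is a $C^2$ hypersurface, such that $u(re_1)-u(0)\geq\frac12\omega(r)$ for small $r>0$. This solution is not Lipschitz at the origin.
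\end{itemize}
\end{thm}

\begin{rem}
For $\omega(r)=r^\beta$, condition \eqref{osgood} reads $\beta\geq\frac1{2+s}$. The best H\"older exponent of $u$ therefore jumps from $\beta$ to $1$ at this value, in every dimension. For the classical mean curvature no $\beta<1$ suffices: the curve $x_1=|x_2|^{a-1}x_2$, with $a=\frac2{1-\beta}$, has a vertical tangent, and its curvature is a $\beta$-H\"older function of $x_1$.
\end{rem}

\begin{rem}
Our constants are not uniform as $s\nearrow1$. The bound on $\nabla K$ is essential to Lemma~\ref{LI1}, and we make no claim for merely measurable kernels.
\end{rem}

Continuity need not be assumed if one starts from the variational formulation. Set $\cG(z,t)=\int_0^tK(z,\tau)\,d\tau$, so that $|\cG(z,t)|\leq C|z|^{-n-s}$. For $f=f(x)$, we call $u$ a \emph{weak solution} in an open set $\Omega$ if
\begin{equation}\label{weak}
\iint_{\R^n\times\R^n}\cG\big(y-x,u(y)-u(x)\big)\big(\phi(y)-\phi(x)\big)\,dx\,dy=\int f\phi\,dx\quad\text{for all }\phi\in C_c^\infty(\Omega).
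\end{equation}
This is the Euler--Lagrange equation of the nonlocal area functional with a forcing term; see \cite{CL} for the isotropic case.

\begin{thm}\label{T2}
Let $f=f(x)$ have modulus $\omega$ in $B_2$. Let $u:\R^n\to\R$ be a measurable weak solution in $B_2$ with $u\in W^{s,1}_{\rm loc}(B_2)\cap L^\infty_{\rm loc}(B_2)$. Then $u$ agrees almost everywhere with a viscosity solution. Furthermore:
\begin{itemize}
\item[(i)] If $f\in C^{0,\beta}$ with $\frac1{2+s}\leq\beta\leq1$, then $u\in C^{1+s+\gamma}_{\rm loc}(B_2)$ for every $\gamma<\beta$, and the equation holds pointwise.
\item[(ii)] If $f$ is smooth and $|D^jK(Z)|\leq C_j|Z|^{-N-s-j}$ for all $j$, then $u\in C^\infty(B_2)$.
\end{itemize}
\end{thm}

The interior gradient estimate is the central a priori bound for equations of mean curvature type. For minimal graphs in all dimensions it is due to Bombieri, De Giorgi and Miranda \cite{BDM}. Ladyzhenskaya and Ural'tseva \cite{LU} and Simon \cite{Sim} covered anisotropic equations and Lipschitz prescribed curvature, and Korevaar \cite{Kor} found a proof by the maximum principle. Nonlocal minimal surfaces were introduced by Caffarelli, Roquejoffre and Savin \cite{CRS}. For the kernel $|Z|^{-N-s}$, Lipschitz minimal graphs are smooth \cite{FV,BFV}, and graphical exterior data produce continuous graphs \cite{DSV16}. Cabr\'e and Cozzi \cite{CC} closed the gap between these results. They proved the bound in Theorem~\ref{T1}(i) for minimizers with $f=0$, by a Moser iteration for the Jacobi operator on the surface. Recently Xu \cite{Xu} obtained an estimate of the classical exponential form for nonlocal minimal graphs, and del Pino and Wei \cite{dPW} used \cite{CC} in their construction of entire non-affine ones.

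Two questions motivate the present work. The first concerns nonzero curvature. Fall \cite{Fall} established optimal higher regularity for graphs of prescribed nonlocal mean curvature, assuming that they are Lipschitz. For which $f$ is that assumption automatically satisfied? The second concerns anisotropic kernels, for which Cinti, Serra and Valdinoci \cite{CSV} proved perimeter and flatness estimates. Are the corresponding minimal graphs regular? The argument in \cite{CC} uses the size of the singular set, and hence the monotonicity formula of \cite{CRS}, which belongs to the isotropic theory. We know of no earlier gradient estimate in either setting. Theorems~\ref{T1} and~\ref{T2} answer both questions.

Our starting point is the scheme of Biswas and Sen \cite{BS} for the fractional $(p,q)$-Poisson equation, which builds on the Ishii--Lions method \cite{IL,BCI,BT}. They double the variables and weigh the modulus of $f$ at the two contact points against a nonlocal gain. They then feed the resulting regularity back into the same inequality, and finish with a strictly concave perturbation of the Lipschitz profile. To apply this to a degenerate geometric equation, we double the variables in $\R^N$ and measure the distance from the graph to its vertical translates. The main difficulty is localization. As observed in \cite{CC}, barrier arguments in the style of \cite{Sil} are obstructed because the operator has order greater than one and nothing is known about the surface a priori. Lemma~\ref{LI1} removes this obstruction by expanding one half-space and contracting the other.

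Several ingredients have earlier counterparts. Sup-convolutions with variable radius go back to Caffarelli \cite{Caf}, and a weighted distance between hypersurfaces appears in Ilmanen's localized avoidance principle \cite[Appendix~C]{CCMS}. Constant radii were used for minimal surfaces in \cite{CaCo} and for nonlocal ones in \cite{DSV16}. Cameron \cite{Cam} used a nonlocal gain in a global modulus of continuity argument for the curvature flow. Our separation estimate, Lemma~\ref{LHar}, is related to the qualitative strict maximum principle of \cite{DSV23}.

Section~\ref{S2} defines viscosity solutions and describes the strategy. Section~\ref{S3} treats the case in which the integral in \eqref{osgood} diverges, and Section~\ref{S4} the case in which it converges. Section~\ref{S5} deals with higher regularity and weak solutions, and ends with the proofs of the two theorems.

The letters $c,C$ stand for positive constants that may change at each occurrence. A constant is \emph{universal} if it depends only on $n,s,\lambda,\Lambda$. Note that \eqref{kernel} is preserved by reflections and by the rescaling $K\mapsto\ell^{N+s}K(\ell\,\cdot)$.

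\section{General strategy for the proof}\label{S2}

Write $|A|$ for the Lebesgue measure of $A$, and $|A|_K=\int_AK$. Suppose that $E$ has an exterior tangent ball of radius $d$ at $X$, with outer normal $\nu$, and let $P=\{Z:\nu\cdot Z<0\}$. Since $K$ is even,
\begin{equation}\label{half}
H_E(X)=2|P\setminus(E-X)|_K-2|(E-X)\setminus P|_K\in(-\infty,\infty],
\end{equation}
where, because of the tangent ball,
\begin{equation}\label{cusp}
|(E-X)\setminus P|_K\leq Cd^{-s},\qquad |\cB_\delta\cap(E-X)\setminus P|_K\leq C\delta^{1-s}/d .
\end{equation}
We use the geometric notion of solution from \cite{CRS}.

\begin{defi}\label{Dvisc}
Let $U\subset\R^N$ be open. A measurable set $E$ satisfies $H_E\leq f$ in $U$ if it is relatively closed in $U$ and $H_E(X)\leq f(X)$ at each $X\in U\cap\partial E$ admitting an exterior tangent ball. A set $F$ satisfies $H_F\geq f$ in $U$ if $H_{F^c}\leq-f$ in $U$.

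Let $u:\R^n\to\R$ be measurable, and continuous in an open set $\Omega$. It is a viscosity subsolution in $\Omega$ if $H_{\{x_N\leq u\}}\leq f$ in $\Omega\times\R$, and a supersolution if $H_{\{x_N<u\}}\geq f$ there. It is a viscosity solution if it is both.
\end{defi}

\begin{lem}\label{Lstab}
\begin{itemize}
\item[(i)] Let $E_j$ have exterior tangent balls at $X_j$, converging to an exterior tangent ball of $E$ at $X=\lim X_j$. If $|\cB_R\cap E_j\setminus E|\to0$ for all $R$, then $H_E(X)\leq\liminf H_{E_j}(X_j)$.
\item[(ii)] Let $f$ be continuous. Suppose that $u_j$ are subsolutions in $\Omega$ with data $f_j\to f$ locally uniformly, and that $u_j\to u$ locally uniformly in $\Omega$ and a.e.\ in $\R^n$. Then $u$ is a subsolution with datum $f$. Likewise, a supremum of subsolutions in $\R^n$ is a subsolution whenever it is continuous.
\end{itemize}
\end{lem}

\begin{proof}
(i) The part of the integral over $\cB_\delta^c$ is lower semicontinuous along the sequence. The part over $\cB_\delta$ is at least $-C\delta^{1-s}$ by \eqref{cusp}. Let $\delta\to0$.

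(ii) Let a ball touch the subgraph $E$ of $u$ from outside at $X$. Shrink it so that its closure meets $E$ only at $X$. In the case of a supremum, pick members $u_j$ of the family with $u_j(x)\to u(x)$. In both cases, the points of $\{x_N\leq u_j\}$ nearest to the center of the ball converge to $X$, and (i) applies.
\end{proof}

\subsection{General strategy}
For a solution $u$ of \eqref{eq} and $h>0$, put
$$
E=\{x_N\leq u\},\qquad F_h=\{x_N<u+h\},\qquad d_h(Z)=\dist(Z,F_h^c).
$$
Then $E\subset F_h$. Since $f$ is nonincreasing in $x_N$, we have $H_E\leq f\leq H_{F_h}$ in $B_2\times\R$. The function $d_h$ is nondecreasing in $h$, and $d_{h+k}(Z)=d_h(Z-ke_N)$. For $X=(x,u(x))$ we have
\begin{equation}\label{dh}
d_h(X)\leq h,\qquad\text{and}\qquad d_h(X)\leq|x-y|\quad\text{whenever } u(x)-u(y)\geq h .
\end{equation}
Lower bounds on $d_h$ are thus moduli of continuity for $u$. We obtain them by minimizing a doubling function of the form
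$$
\frac{|X-Y|}{\psi(X)^2\,\varphi(h)},\qquad X\in E,\ Y\notin F_h,
$$
with a localization function $\psi$ and a profile $\varphi$.

A minimum point gives the following configuration, which we state for general sets with $H_E\leq f_1$ and $H_F\geq f_2$ in a ball $\cB_\ell(X)$. There are $X\in E$, $Y\notin F$ and $\rho\in C^2(\cB_\ell(X))$ with
\begin{equation}\label{contact}
\begin{gathered}
0<\rb:=\rho(X)=|X-Y|\leq\eps_0\ell,\qquad \ell|\nabla\rho|+\ell^2|D^2\rho|\leq\rb/2\ \text{ in }\cB_\ell(X),\\
\cB_{\rho(Z)}(Z)\subset F\quad\text{for all } Z\in E\cap\cB_\ell(X).
\end{gathered}
\end{equation}
Here $\eps_0$ is a small universal constant. Let $e=(Y-X)/\rb$. The ball $\cB_{\rb}(X)$ touches $F$ from inside at $Y$, with normal $e$. The function $|Z-Y|-\rho(Z)$ is nonnegative on $E$ near $X$ and vanishes at $X$. Hence $E$ has an exterior tangent ball at $X$, with normal parallel to $e+\nabla\rho(X)$. It follows that both curvatures are finite and that $H_E(X)-H_F(Y)\leq f_1(X)-f_2(Y)$.

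We shall construct a bijection $\Psi$ of $\R^N$ which sends $X$ to $Y$, sends the rest of $E\cap\cB_\ell(X)$ into $F$, and is the identity outside $\cB_\ell(X)$. With $D=F\cap\cB_\ell(X)\setminus\Psi(E)$, the last inequality becomes
\begin{multline}\label{master}
\underbrace{H_E(X)-H_{\Psi(E)}(Y)}_{=I_1}+\underbrace{2\int_DK(Z-Y)\,dZ}_{=I_2}\\
+\underbrace{2\int_{\cB_\ell(X)^c}(\chi_F-\chi_E)(Z)K(Z-Y)\,dZ}_{=I_3}\leq f_1(X)-f_2(Y).
\end{multline}
The term $I_1$ is the cost of localizing, while $I_2$ and $I_3$ contain the gain.

We close the section with two measure estimates. Density bounds like the first one are known for minimizers \cite{CRS} and for sets of zero fractional mean curvature \cite{Tho}.

\begin{lem}\label{Ldens}
Let $u$ solve \eqref{eq}, let $X_0$ lie on its graph, and let $r\leq1$ with $B_r(x_0)\subset B_2$. Then $|\cB_r(X_0)\cap E|$ and $|\cB_r(X_0)\setminus E|$ are at least $cr^N$, where $c$ depends only on universal constants and $\|f\|_\infty$.
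\end{lem}

\begin{proof}
Take $W\in\cB_{r/3}(X_0)\setminus E$. Let $X$ be a point of $E$ nearest to $W$, and $d=|W-X|<r/3$. By the equation, \eqref{half} and \eqref{cusp}, we have $|P\setminus(E-X)|_K\leq Cd^{-s}$. Consequently
$$
|\cB_{\theta d}\cap P\setminus(E-X)|\leq C\theta^s(\theta d)^N\leq\tfrac14|\cB_{\theta d}|
$$
for a small fixed $\theta$. Therefore $|E\cap\cB_{2d}(W)|\geq cd^N$. So the Hardy--Littlewood maximal function of $\chi_{E\cap\cB_r(X_0)}$ is at least $c$ on $\cB_{r/3}(X_0)\setminus E$. The weak $(1,1)$ inequality gives $|\cB_{r/3}(X_0)\setminus E|\leq C|E\cap\cB_r(X_0)|$, which implies the first bound. The second follows in the same way from the supersolution property.
\end{proof}

\begin{lem}\label{Lpoin}
Let $\cB\subset\R^N$ be a ball of radius $r$, let $A$ be measurable, and let $0<d\leq r$. Then
$$
|\cB\cap A|\,|\cB\setminus A|\leq C\,\frac{r^{N+1}}{d}\,\sup_{|w|\leq d}\big|\{Z\in\cB\cap A: Z+w\in\cB\setminus A\}\big| .
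$$
\end{lem}

\begin{proof}
Let $m(w)$ be the measure on the right. The left side equals $\int_{|w|<2r}m(w)\,dw$. Dividing a segment into $k$ equal parts shows that $m(w)\leq k\,m(w/k)$. Take $k=\lceil2r/d\rceil$.
\end{proof}

\section{Proof in the divergent case}\label{S3}

We first construct $\Psi$. No regularity of $\partial E$ enters the estimate.

\begin{lem}[Estimate of $I_1$]\label{LI1}
If $\eps_0$ is universally small and \eqref{contact} holds, there is a bijection $\Psi$ of $\R^N$, equal to the identity outside $\cB_\ell(X)$, with $\Psi(X)=Y$ and
\begin{itemize}
\item[(a)] $|\Psi(Z)-Z|<\rho(Z)$ for $Z\in\cB_\ell(X)\setminus\{X\}$;
\item[(b)] $|\Psi(Z)-Z-\rb e|\leq C\rb\,|Z-X|/\ell$, and $\big||\Psi(A)|-|A|\big|\leq C\rb\,|A|/\ell$ for measurable $A\subset\cB_\ell(X)$;
\item[(c)] $I_1\geq-C\rb\,\ell^{-1-s}$.
\end{itemize}
The constant $C$ is universal.
\end{lem}

\begin{proof}
After translating and rescaling, $X=0$, $\ell=1$ and $Y=\eps e$, where $\eps=\rb\leq\eps_0$. Put $b=\nabla\rho(0)/\eps$, $\nu=e+\eps b$ and $P=\{\nu\cdot Z<0\}$. Then $|b|\leq\frac12$, and in $\cB_1$
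$$
\rho(Z)\geq\eps(1+b\cdot Z-|Z|^2),\qquad \eps/2\leq\rho\leq3\eps/2 .
$$
We take $\Psi=S\circ T$, where $S$ is a shear and $T$ is radial. Both involve a radius $a\in(0,1)$, which is fixed below before $\eps_0$.

\smallskip
\emph{The shear.} Let $g(W)=(1+b\cdot W)(1-|W|^2/a^2)_+^3$ and $S(W)=W+\eps g(W)e$. For small $\eps_0$, $S$ is a $C^2$ diffeomorphism which is the identity outside $\cB_a$. We have
$$
S(W)-Y=W+\eps(g(W)-1)e,\qquad\det DS=1+\eps\,e\cdot\nabla g,\qquad|\nabla g(W)|\leq\tfrac12+C_a|W| .
$$
Since $g(0)=1$, it follows from \eqref{kernel} that
\begin{equation}\label{shear}
\left|\frac{K(S(W)-Y)\det DS(W)}{K(W)}-1\right|\leq C_0\eps+C_a\eps\min\{|W|,1\},
\end{equation}
where $C_0$ is universal and does not depend on $a$. Note that $\min\{|W|,1\}K(W)$ is integrable, because $0<s<1$.

\smallskip
\emph{The radial map.} For a unit vector $\theta$, let $m_\theta(\tau)=\int_\tau^{a/2}K(t\theta)t^{N-1}dt$. This is a decreasing bijection from $(0,a/2]$ onto $[0,\infty)$. For $0<\tau<a/2$, define $T(\tau\theta)=\tau'\theta$ by
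$$
m_\theta(\tau')=\begin{cases}(1-2C_0\eps)\,m_\theta(\tau)&\text{if }\nu\cdot\theta<0,\\ (1+2C_0\eps)\,m_\theta(\tau)&\text{if }\nu\cdot\theta\geq0,\end{cases}
$$
and let $T$ fix all other points. Then $T$ is a bijection preserving each ray and the ball $\cB_{a/2}$. It moves points of $P$ outward and the other points inward. From \eqref{kernel} we get $\lambda|\tau'^{-s}-\tau^{-s}|\leq2C_0\eps\Lambda\tau^{-s}$. Hence $w=T(Z)-Z$ satisfies
\begin{equation}\label{w}
\nu\cdot w\leq0,\qquad|w|\leq C_1\eps|Z|\leq|Z|/2,
\end{equation}
with $C_1$ independent of $a$. In polar coordinates we see that
\begin{equation}\label{radial}
|T(A)|_K=\begin{cases}(1-2C_0\eps)|A|_K&\text{for } A\subset\cB_{a/2}\cap P,\\ (1+2C_0\eps)|A|_K&\text{for } A\subset\cB_{a/2}\setminus P.\end{cases}
\end{equation}
As $K(T(Z))=(1+O(\eps))K(Z)$, the map $T$ changes Lebesgue measure by a factor $1+O(\eps)$. The same is true of $S$. Together with \eqref{w}, this gives (b).

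\smallskip
\emph{Proof of} (a). Outside $\cB_a$ there is nothing to prove. Let $0<|Z|<a$ and $W=T(Z)=Z+w$, so that $\Psi(Z)-Z=\eps g(W)e+w$. If $w\neq0$, then $|W|<a/2$ and $g(W)\geq\frac15$. We use
$$
|te+w|\leq t+e\cdot w+\frac{|w|^2}{2t}\quad(t>0),\qquad 0\leq g(W)\leq1+b\cdot W-\frac{|W|^2}{2a^2}.
$$
With \eqref{w}, and whether or not $w=0$, these give
$$
|\Psi(Z)-Z|\leq\eps(1+b\cdot Z)+\nu\cdot w-\frac{\eps|Z|^2}{8a^2}+3C_1^2\eps|Z|^2 .
$$
Fix $a$ with $\frac1{8a^2}>3C_1^2+1$. Since $\nu\cdot w\leq0$, the right side is less than $\rho(Z)$.

\smallskip
\emph{Proof of} (c). We have $(1+C_0\eps)(1-2C_0\eps)\leq1\leq(1-C_0\eps)(1+2C_0\eps)$ and $|\cB_{a/2}^c|_K\leq C$. So \eqref{shear} and \eqref{radial} yield
\begin{equation}\label{twosides}
|\Psi(P\setminus E)-Y|_K\leq|P\setminus E|_K+C\eps,\qquad|\Psi(E\setminus P)-Y|_K\geq|E\setminus P|_K-C\eps,
\end{equation}
and all these quantities are finite. It remains to compare $\Psi(P)-Y=S(P)-Y$ with the half-space $P'=\{e\cdot Z<0\}$. Since
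$$
e\cdot(S(W)-Y)=\nu\cdot W+O\big(\eps\min\{|W|^2,|W|\}\big),
$$
their symmetric difference is contained in $S(A)-Y$, where $A=\{|\nu\cdot W|\leq C\eps\min\{|W|^2,|W|\}\}$. Moreover $|A|_K\leq C\eps\int_0^\infty\min\{t,1\}t^{-1-s}dt\leq C\eps$. Using \eqref{shear} once more, and then \eqref{twosides} and \eqref{half}, we conclude that
\[
H_{\Psi(E)}(Y)=2\int(\chi_{P'}-\chi_{\Psi(E)-Y})K\leq2|P\setminus E|_K-2|E\setminus P|_K+C\eps=H_E(0)+C\eps.\qedhere
\]
\end{proof}

Estimating the two other terms now gives a weak Harnack inequality for the gap between ordered sets.

\begin{lem}[Estimate of $I_2$ and $I_3$]\label{LHar}
Let $X_0\in E$ and $E\cap\cB_{4R}(X_0)\subset F$. Suppose that $H_E\leq f_1$, $H_F\geq f_2$ and $f_1(X)-f_2(Y)\leq\varpi(|X-Y|)$ in $\cB_{4R}(X_0)$, where $\varpi\geq0$ is nondecreasing. Let $\sigma=\dist(E\cap\cB_R(X_0),F^c)$. Then, with $C$ universal,
$$
\int_{F\setminus E}\frac{dZ}{(R+|Z-X_0|)^{N+s}}\leq C\left(\varpi(2\sigma)+\frac{\sigma}{R^{1+s}}+\int_{E\setminus F}\frac{dZ}{|Z-X_0|^{N+s}}\right).
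$$
\end{lem}

\begin{proof}
The left side is at most $CR^{-s}$, so we may assume that $\sigma/R$ is universally small. Let $\psi(Z)=1-|Z-X_0|^2/(4R^2)$ and
$$
q=\inf\left\{\frac{|X-Y|}{\psi(X)^2}: X\in E\cap\cB_{2R}(X_0),\ Y\notin F\right\}\leq2\sigma .
$$
The compact set $E\cap\bar\cB_{2R}(X_0)$ has positive distance from $F^c$. Hence $q>0$, and the infimum is attained at some $X,Y$. Then \eqref{contact} holds with $\rho=q\psi^2$ and $\ell=R\psi(X)/20$, and $Y\in\cB_\ell(X)\subset\cB_{2R}(X_0)$. By Lemma~\ref{LI1}(c),
$$
I_1\geq-Cq\psi(X)^{1-s}R^{-1-s}\geq-C\sigma R^{-1-s}.
$$
By parts (a) and (b), $|D|\geq|\cB_\ell(X)\cap F\setminus E|-C\rb\,\ell^{N-1}$, and so
$$
I_2\geq cR^{-N-s}|\cB_\ell(X)\cap F\setminus E|-C\sigma R^{-1-s}.
$$
For $I_3$, note that $K(Z-Y)\geq c(R+|Z-X_0|)^{-N-s}$ everywhere. On $E\setminus F$, which lies outside $\cB_{4R}(X_0)$, we have $K(Z-Y)\leq C|Z-X_0|^{-N-s}$. Insert these bounds in \eqref{master} and use $\rb\leq2\sigma$.
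\end{proof}

The next lemma makes the bootstrap possible: separation at a large shift produces volume at every smaller shift.

\begin{lem}[Volume of the gap]\label{Lvol}
In the setting of Lemma~\ref{Ldens}, let $\sigma=\inf_{E\cap\cB_r(X_0)}d_r$. Then
$$
|\cB_{3r}(X_0)\cap F_h\setminus E|\geq c\,h\,\sigma\,r^{N-2}\quad\text{for } 0<h\leq r .
$$
\end{lem}

\begin{proof}
We may assume $\sigma>0$, and $\sigma\leq r$ by \eqref{dh}. If $Z\in E\cap\cB_r(X_0)$ and $|w|\leq\sigma/2$, then $Z+w\in F_r$. Lemmas~\ref{Ldens} and~\ref{Lpoin} therefore give $|\cB_r(X_0)\cap F_r\setminus E|\geq c\sigma r^{N-1}$. Vertical sections of this set have length at most $r$, so its projection to $\R^n$ has measure at least $c\sigma r^{N-2}$. For $z$ in the projection, $|z-x_0|<r$ and $-2r<u(z)-u(x_0)<r$. The segment $\{z\}\times(u(z),u(z)+h)$ thus lies in $\cB_{3r}(X_0)\cap F_h\setminus E$.
\end{proof}

We can now prove the main result of this section.

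\begin{thm}\label{Tdiv}
Statements {\rm(i)} and {\rm(ii)} of Theorem~\ref{T1} hold.
\end{thm}

\begin{proof}
Let $X_0=(x_0,u(x_0))$ with $x_0\in B_{3/2}$. There are four steps.
\begin{itemize}
\item[] Step 1. We prove (i) and a recursive inequality for the separation at dyadic scales.
\item[] Step 2. Under \eqref{osgood}, we find a scale at which the data are negligible.
\item[] Step 3. From that scale on, we show that $d_h(X_0)\geq ch^{1+s/2}$.
\item[] Step 4. We pass to the Lipschitz estimate.
\end{itemize}

\noindent{\bf Step 1.} Let $A_0=(1+M)^{-N-s}$. For $R\leq\frac18$ and $h\leq1+M$, the part of $F_h\setminus E$ above $B_2$ gives
\begin{equation}\label{far}
\int_{F_h\setminus E}\frac{dZ}{(R+|Z-X_0|)^{N+s}}\geq cA_0h .
\end{equation}
Apply Lemma~\ref{LHar} with $F=F_h$, $R=\frac18$ and $\varpi=\omega$. Since $\omega(2\sigma)\leq2\omega(\sigma)$, we get $cA_0h\leq\omega(d_h(X_0))+d_h(X_0)$. Taking $h=u(x_0)-u(y)$ when this is positive, and using \eqref{dh}, proves (i). The boundedness of $f$ has not been used.

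From now on constants may depend on the quantities listed in (ii), but not on $X_0$. Set
$$
r_j=2^{-j-3},\qquad\sigma_j=\inf_{E\cap\cB_{r_j}(X_0)}d_{r_j},\qquad j\geq0 .
$$
For $k\leq j$, apply Lemma~\ref{LHar} with $h=r_j$ and $R=r_k$. The number $\sigma$ there is at most $\sigma_j$. Summing a geometric series shows that
$$
(r_k+|Z-X_0|)^{-N-s}\geq c\sum_{i\leq k}r_i^{-N-s}\chi_{\cB_{3r_i}(X_0)}(Z).
$$
Combining this with Lemma~\ref{Lvol} and \eqref{far}, we obtain $c_1\in(0,1)$ such that
\begin{equation}\label{rec}
c_1r_j\Big(A_0+\sum_{i\leq k}\frac{\sigma_i}{r_i^{2+s}}\Big)\leq\omega(\sigma_j)+\frac{\sigma_j}{r_k^{1+s}}\qquad\text{for } 0\leq k\leq j .
\end{equation}

\noindent{\bf Step 2.} Fix an integer $p\geq1$ with $2^{-ps/2}\leq c_1/2$, and let $Q=2^{p+1}/c_1$. Call $j$ \emph{good} if
$$
\sigma_jr_j^{-1-s}\geq Q\,\omega(\sigma_j).
$$
We claim that some $j\leq J_0$ is good, where $J_0$ is a constant.

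Suppose that none of $0,\dots,J$ is good. Put $c_2=\min\{\frac{c_1}{1+Q},\frac1{2Q}\}$. Then \eqref{rec} with $k=j$ gives
$$
\omega(\sigma_j)\geq c_2r_j\Big(A_0+\sum_{i<j}\sigma_ir_i^{-2-s}\Big)\quad\text{for } j\leq J .
$$
Define recursively
$$
t_j=c_2r_jA_j,\qquad A_{j+1}=A_j+\omega^{-1}(t_j)\,r_j^{-2-s}.
$$
By induction, $\omega^{-1}(t_j)\leq\sigma_j$ for $j\leq J$. The function $\tau/\omega(\tau)$ is nondecreasing and $j$ is not good, so $\omega^{-1}(t_j)r_j^{-1-s}\leq Qt_j$. Hence $A_j\leq A_{j+1}\leq\frac32A_j$, and therefore $\frac12t_j\leq t_{j+1}\leq\frac34t_j$. It follows that
$$
\int_{t_{j+1}}^{t_j}\frac{\omega^{-1}(t)}{t^{3+s}}\,dt\leq C\,\frac{\omega^{-1}(t_j)}{t_j^{2+s}}\leq C\,\frac{A_{j+1}-A_j}{A_j^{2+s}}\leq C\big(A_j^{-1-s}-A_{j+1}^{-1-s}\big).
$$
Summing over $j\leq J$,
\begin{equation}\label{sum}
\int_{(3/4)^{J+1}t_0}^{t_0}\frac{\omega^{-1}(t)}{t^{3+s}}\,dt\leq CA_0^{-1-s}.
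\end{equation}
On the other hand, Fubini's theorem gives, for every $t_0>0$,
\begin{equation}\label{fubini}
\int_0^{t_0}\frac{\omega^{-1}(t)}{t^{3+s}}\,dt=\frac1{2+s}\int_0^{\omega^{-1}(t_0)}\Big(\frac1{\omega(r)^{2+s}}-\frac1{t_0^{2+s}}\Big)dr .
\end{equation}
This is infinite by \eqref{osgood}. So \eqref{sum} bounds $J$, and the claim follows.

\medskip
\noindent{\bf Step 3.} Let $j\leq J_0$ be good, and put $\tau_l=2^{-pl(1+s/2)}\sigma_j$. We show by induction that $\sigma_{j+pl}\geq\tau_l$ for all $l\geq0$. Assume this for some $l$, write $k=j+pl$, and suppose that $\sigma_{k+p}<\tau_{l+1}$. Use \eqref{rec} for the pair $k\leq k+p$, keeping only the term $i=k$. By the choice of $p$,
$$
c_12^{-p}\frac{\tau_l}{r_k^{1+s}}<\omega(\sigma_j)+\frac{\tau_{l+1}}{r_k^{1+s}}\leq\omega(\sigma_j)+\frac{c_1}2\,2^{-p}\frac{\tau_l}{r_k^{1+s}} .
$$
Thus $\tau_lr_k^{-1-s}<Q\omega(\sigma_j)$. But $\tau_lr_k^{-1-s}\geq\sigma_jr_j^{-1-s}$ and $j$ is good, which is a contradiction.

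Since $j\leq J_0$, inequality \eqref{rec} with $k=0$ gives $\sigma_j\geq c$. As $d_h$ is nondecreasing in $h$, we conclude that
\begin{equation}\label{holder}
d_h(X_0)\geq c\,h^{1+s/2}\quad\text{for } 0<h\leq2 \text{ and } x_0\in B_{3/2}.
\end{equation}

\noindent{\bf Step 4.} We now minimize in $h$ as well. Let $\varphi(r)=r+r^{1+s/4}$ and $\psi(x)=1-\frac49|x|^2$. For $h_0\in(0,1)$, set
$$
q=\inf\left\{\frac{d_h(X)}{\psi(x)^2\,\varphi(h-h_0)}: X\in E,\ x\in B_{3/2},\ h_0<h\leq h_0+1\right\}.
$$
Moving $X$ down does not decrease $d_h(X)$, so we may restrict to $X$ on the graph. By \eqref{holder} the numerator is bounded below, and so the infimum is positive and attained at some $(X,h)$. We claim that $q\geq q_0$, where $q_0>0$ does not depend on $h_0$.

Suppose that $q$ is small. Let $Y$ be a point of $F_h^c$ nearest to $X$, and put
$$
r=h-h_0,\qquad\rho(Z)=q\psi(z)^2\varphi(r),\qquad\ell=\psi(x)/40 .
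$$
Then \eqref{contact} holds with $F=F_h$. By \eqref{holder},
\begin{equation}\label{scales}
c\,r^{1+s/2}\leq\rb\leq2q\psi(x)^2r,\qquad\text{whence}\qquad r^{s/2}\leq Cq,\quad\ell\geq c\,r^{s/4}.
\end{equation}
In particular $r$, $\rb/r$ and $r/\ell$ are as small as we wish when $q$ is small.

We estimate $I_2$ using the strict convexity of $\varphi$. Let $\theta_\pm=\varphi(r\pm\frac r2)/\varphi(r)\in[\frac14,3]$, and define $\delta$ by $8\delta=\theta_++\theta_--2$. Then $\delta$ is comparable to $r^{s/4}$. Comparing with the shifts $h\pm\frac r2$ in the definition of $q$, we find
$$
\cB_{\theta_\pm\rho(Z)}\big(Z\mp\tfrac r2e_N\big)\subset F_h\quad\text{for } Z\in E\cap\cB_\ell(X).
$$
Let $W=\Psi(Z)\in\Psi(E)\cap\cB_{2r}(X)$. Then $|Z-X|\leq3r$. By Lemma~\ref{LI1}(b), \eqref{contact} and \eqref{scales},
$$
|W-Z-\rb e|+3|\rho(Z)-\rb|\leq C\rb\,r/\ell\leq C\rb\,r^{1-s/4}\leq\delta\rb .
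$$
So $F_h$ contains the balls with centers $W-\rb e\mp\frac r2e_N$ and radii $(\theta_\pm-\delta)\rb$. Define
$$
v_\pm=\mp\tfrac r2e_N+(\theta_\pm-1-4\delta)\rb\,e .
$$
Then $v_++v_-=0$ and $|v_\pm|\leq r$. Since $\theta_\pm>4\delta$, we have shown that
\begin{equation}\label{steps}
W+v_\pm+w\in F_h\quad\text{for all } W\in\Psi(E)\cap\cB_{2r}(X)\text{ and }|w|\leq\delta\rb .
\end{equation}

Now fix $|w|\leq\delta\rb$, and let $W\in\Psi(E)\cap\cB_r(X)$ with $W+w\notin\Psi(E)$. By \eqref{steps}, $W+v_+\in F_h$. Either $W+v_+\in D$, or $W+v_+\in\Psi(E)$. In the second case \eqref{steps} applies again and gives $W+w=(W+v_+)+v_-+w\in D$. The set of such $W$ therefore has measure at most $2|D\cap\cB_{2r}(X)|$.

The map $\Psi$ sends $\cB_{r/2}(X)$ into $\cB_r(X)$. By Lemmas~\ref{Ldens} and~\ref{LI1}(b), both $\Psi(E)$ and its complement have measure at least $cr^N$ in $\cB_r(X)$. Lemma~\ref{Lpoin} then gives $|D\cap\cB_{2r}(X)|\geq c\,\delta\rb\,r^{N-1}$, and so
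$$
I_2\geq c\,\rb\,r^{-1-3s/4}.
$$
Also $I_3\geq0$, because $E\subset F_h$. From \eqref{master}, Lemma~\ref{LI1}(c) and \eqref{scales},
$$
c\,r^{-1-3s/4}\leq\frac{\omega(1)}{\rb}+C\ell^{-1-s}\leq C\,r^{-1-s/2}.
$$
This fails for small $r$, hence for small $q$. The claim is proved.

Letting $h_0\to0$ gives $d_h(x,u(x))\geq ch$ for $x\in\bar B_1$ and $h\leq1$. By \eqref{dh}, $\min\{|u(x)-u(y)|,1\}\leq C|x-y|$ in $\bar B_1$. This proves (ii).
\end{proof}

\section{Proof in the convergent case}\label{S4}

The example is a cylinder over a curve with a vertical tangent. We choose the curve so flat at that point that its nonlocal curvature is a Lipschitz function of the height.

\begin{thm}\label{Tconv}
Statement {\rm(iii)} of Theorem~\ref{T1} holds.
\end{thm}

\begin{proof}
Let $\mu=\omega^{-1}$ on $[0,1]$, and extend it affinely with its left slope at $1$. Then $\mu$ is convex and increasing. Since \eqref{osgood} fails, \eqref{fubini} and monotonicity give
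\begin{equation}\label{mu}
\int_0^\infty\frac{\mu(t)}{t^{3+s}}\,dt<\infty,\qquad\mu(t)\leq C\min\{t^{2+s},t\}.
\end{equation}
Take $0\leq\zeta\in C_c^\infty(1,2)$ with integral $1$. Let $g$ be the odd function with $g(y)=\int\zeta(\tau)\mu(\tau y)\,d\tau$ for $y\geq0$. It is smooth and convex on $(0,\infty)$, where
$$
\mu(y)\leq g(y)\leq\mu(2y),\qquad|g^{(k)}(y)|\leq C_k\,\mu(2y)\,y^{-k}.
$$
So $g$ is a $C^2$ increasing bijection of $\R$, with $g'$ and $g''$ bounded and $g'(0)=0$.

Write $\Delta_z^2g(y)=g(y+z)+g(y-z)-2g(y)$. We claim that
\begin{equation}\label{second}
\sup_{y\in\R}\int_0^\infty\frac{|\Delta_z^2g(y)|+|\Delta_z^2g'(y)|}{z^{2+s}}\,dz<\infty .
\end{equation}
For the first term, use $|\Delta_z^2g|\leq C\min\{z^2,z\}$. If $z<|y|/2$, then $|\Delta_z^2g'(y)|\leq Cz^2\mu(3|y|)|y|^{-3}$, and this range contributes at most $C\mu(3|y|)|y|^{-2-s}\leq C$. If $z\geq|y|/2$, then $|\Delta_z^2g'(y)|\leq4g'(3z)\leq C\mu(6z)/z$, and \eqref{mu} applies. This proves \eqref{second}.

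Let $u(x)=g^{-1}(x_1)$. Its subgraph is $E=\{x_1\geq g(x_N)\}$, which has $C^2$ boundary. Let $K_2(z_1,z_N)$ be the integral of $K$ over the other variables (so $K_2=K$ if $n=1$). It satisfies \eqref{kernel} in dimension two, with other constants. Hence
$$
G(z,p)=z^{2+s}\int_0^pK_2(\tau z,z)\,d\tau,\qquad z>0,
$$
has $\partial_pG$ and $\partial_p^2G$ bounded. Pairing $z$ with $-z$ in \eqref{half}, we find that the curvature of $E$ at height $x_N=y$ is
$$
\kappa(y)=2\int_0^\infty\frac{G(z,p_+)-G(z,p_-)}{z^{1+s}}\,dz,\qquad p_\pm=\pm\frac{g(y\pm z)-g(y)}z .
$$
The numerator is bounded by $C|\Delta_z^2g(y)|/z$. Since $|\partial_yp_\pm|\leq\|g''\|_\infty$, its $y$-derivative is bounded by $C(|\Delta_z^2g(y)|+|\Delta_z^2g'(y)|)/z$. By \eqref{second}, $\kappa$ is bounded and Lipschitz.

Thus $u$ solves $\cH u=f$ in $\R^n$, with $f(x)=\kappa(g^{-1}(x_1))$. Oddness and convexity give $|g(y)-g(y')|\geq\mu(|y-y'|/2)$. Therefore $\min\{|y-y'|,2\}\leq2\omega(|g(y)-g(y')|)$, and $f$ has modulus $C_2\omega$, where $C_2$ depends only on $\omega$ and universal constants. Moreover $g(y)\leq\mu(2y)$ gives $u(re_1)\geq\frac12\omega(r)$ for small $r$. Since $g'(0)=0$, $u$ is not Lipschitz at $0$.

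To remove $C_2$, carry out the construction for the kernel $R^{N+s}K(R\,\cdot)$, where $R\geq1$ and $R^s\geq C_2$. Then $Ru(x/R)$ solves the equation for $K$ with datum $R^{-s}f(x/R)$, which has modulus $\omega$. The lower bound persists because $R\,\omega(r/R)\geq\omega(r)$.
\end{proof}

\section{Higher regularity and weak solutions}\label{S5}

Once the graph is Lipschitz, the equation is uniformly elliptic. For the isotropic kernel, higher regularity is then available from \cite{FV,BFV,Fall}. We include an argument for the class \eqref{kernel}.

We shall use the following localization. Replace $u$ by $\zeta u$, where $\zeta$ is a cut-off equal to $1$ near a given point, and let $\tilde E$ be the new subgraph. Near that point the new function solves the equation with datum
\begin{equation}\label{ftilde}
\tilde f(x)=f(X)+2\int(\chi_E-\chi_{\tilde E})(Z)K(Z-X)\,dZ,\qquad X=(x,u(x)).
\end{equation}
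The integral is a Lipschitz function of $X$. It is smooth if $K$ is as in Theorem~\ref{T2}(ii).

\begin{lem}\label{LC1a}
A locally Lipschitz viscosity solution with bounded datum is of class $C^{1+\alpha}$ near each point, for some $\alpha>0$.
\end{lem}

\begin{proof}
After localizing, $u$ is $L$-Lipschitz in $\R^n$ and solves the equation, with bounded datum $\tilde f$, in a ball $B$. Fix $x_0$ in the concentric ball of half the radius, a unit vector $e\in\R^n$, and a small $h>0$. Put
$$
U(x)=\frac{u(x+he)-u(x)}h,\qquad O(r)=\osc_{\bar B_r(x_0)}U\leq2L,\qquad\varrho=h^{1/(1+s)} .
$$
Let $h\leq r\leq\varrho$, $\Theta\geq4(2+L)$ and $m<\min_{\bar B_{\Theta r}(x_0)}U$. The set $F=\{x_N<u+h(U-m)\}$ is a translate of $\{x_N<u\}$. Apply Lemma~\ref{LHar} with $R=(2+L)r$ and $\varpi\equiv2\|\tilde f\|_\infty$. Here $\sigma\leq h(\min_{\bar B_r(x_0)}U-m)$. Letting $m$ increase to $\min_{\bar B_{\Theta r}(x_0)}U$, we obtain
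$$
\frac1{|B_r|}\int_{B_r(x_0)}(U-m)\leq C\Big(\min_{\bar B_r(x_0)}U-m+\sum_{i\geq1}\frac{O(2^i\Theta r)}{(2^i\Theta)^{1+s}}+\frac{r^{1+s}}h\Big),
$$
with $C$ independent of $\Theta$. Exchanging the roles of $u$ and its translate gives the corresponding inequality for $\max_{\bar B_{\Theta r}(x_0)}U-U$. Adding the two, we find $c_0\in(0,1)$, independent of $\Theta$, such that
$$
O(r)\leq(1-c_0)O(\Theta r)+2\sum_{i\geq1}\frac{O(2^i\Theta r)}{(2^i\Theta)^{1+s}}+2\Big(\frac r\varrho\Big)^{1+s}.
$$
Choose $\Theta$ large and then $\alpha_0\in(0,s)$ small, so that $\vartheta=(1-c_0)\Theta^{\alpha_0}+2/\Theta<1$. The finite number $\Sigma=\sup_{r\geq h}(\varrho/r)^{\alpha_0}O(r)$ then satisfies $\Sigma\leq\max\{2L,\vartheta\Sigma+2\}$. Hence $O(h)\leq Ch^\alpha$ with $\alpha=\frac{\alpha_0s}{1+s}$. In particular,
$$
|u(x_0+he)-2u(x_0)+u(x_0-he)|\leq Ch^{1+\alpha}.
$$
This bound on second differences characterizes $C^{1+\alpha}$.
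\end{proof}

Next we need a linear result. Let
$$
\cL v(x)=\int_{\R^n}\big(v(x+z)-v(x)-\nabla v(x)\cdot z\big)\frac{k(x,z)}{|z|^{n+1+s}}\,dz,
$$
where $k$ is measurable, $k\geq c>0$, and $\sup_z\|k(\cdot,z)\|_{C^\gamma(\R^n)}<\infty$ for some $\gamma\in(0,1)$ with $s+\gamma\neq1$. Mikulevi\v cius and Pragarauskas \cite{MP} proved the following. The operator $\cL$ maps $C^{1+s+\gamma}(\R^n)$ boundedly into $C^\gamma(\R^n)$. For each measurable $G$ with $\sup_{t\in[0,1]}\|G(t)\|_{C^\gamma}<\infty$, there is a unique $V$, bounded in $C^{1+s+\gamma}(\R^n)$, with $V(t)=\int_0^t(\cL V+G)\,d\tau$. It satisfies $\sup_t\|V(t)\|_{C^{1+s+\gamma}}\leq C\sup_t\|G(t)\|_{C^\gamma}$.

\begin{lem}\label{LSch}
Let $u$ be a locally Lipschitz viscosity solution. If $f\in C^{0,\beta}$ with $\beta\in(0,1]$, then $u\in C^{1+s+\gamma}_{\rm loc}$ for all $\gamma<\beta$. If $f$ and $K$ are as in Theorem~\ref{T2}{\rm(ii)}, then $u$ is smooth.
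\end{lem}

\begin{proof}
By Lemma~\ref{LC1a} and iteration, it is enough to show that $u\in C^{1+\gamma}$ near a point implies $u\in C^{1+s+\gamma}$ near it. Here $\gamma>0$, the numbers $\gamma$ and $s+\gamma$ are not integers, and $\gamma<\beta$ unless $f$ and $K$ are smooth. After localizing, $u\in C^{1+\gamma}(\R^n)$ and the datum \eqref{ftilde} is $C^\gamma$. Put
$$
k(x,z)=2|z|^{N+s}\int_0^1K\big(z,(1-\tau)\nabla u(x)\cdot z+\tau(u(x+z)-u(x))\big)\,d\tau .
$$
Then $k\geq c>0$, and $k(\cdot,z)$ is bounded in $C^\gamma$ uniformly in $z$. By \eqref{half}, $\cH u=-\cL u$ wherever $u$ is touched by a $C^2$ function. Let $\xi\geq0$ be a cut-off supported where the equation holds, and set $v=\xi u$ and
$$
g=-\xi\tilde f+u\,\cL\xi+\int\big(\xi(\cdot+z)-\xi\big)\big(u(\cdot+z)-u\big)\frac{k(\cdot,z)}{|z|^{n+1+s}}\,dz\in C^\gamma(\R^n).
$$
Then $\cL v\geq g$ wherever $v$ is touched from above by a $C^2$ function, and $\cL v\leq g$ wherever it is touched from below. Where $\xi>0$ this follows from the product rule, and where $\xi=0$ we have $\cL v=g$ identically.

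Suppose $\gamma<1$, and let $V$ be the solution from \cite{MP} for $G=v-tg$. Its mollifications $V_\eps$ in $x$ are $C^1$ in $t$, and $\partial_tV_\eps-\cL V_\eps\to v-tg$ uniformly. Assume that
$$
tv-V_\eps-\delta t-\delta'\sqrt{1+|x|^2}
$$
has a positive maximum over $\R^n\times[0,1]$. At the maximum point $t>0$, $\partial_tV_\eps\leq v-\delta$ and $tg\leq t\cL v\leq\cL V_\eps+C\delta'$. Given $\delta>0$, this is impossible for small $\eps$ and $\delta'$. So $tv\leq V$, and symmetrically $tv\geq V$. Taking $t=1$,
\begin{equation}\label{schauder}
\|v\|_{C^{1+s+\gamma}}\leq C\big(\|v\|_{C^\gamma}+\|g\|_{C^\gamma}\big).
\end{equation}

If $\gamma=j+\alpha$ with an integer $j\geq1$ and $\alpha\in(0,1)$, take difference quotients of order $j$ in $\cL v=g$. Each commutator term pairs a difference quotient of $k$, bounded in $C^\alpha$, with one of $v$ of order less than $j$, bounded in $C^{2+\alpha}$. These terms are bounded in $C^\alpha$. So \eqref{schauder} with exponent $\alpha$ gives $v\in C^{1+s+\gamma}$.
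\end{proof}

To treat weak solutions, we construct continuous solutions in small balls.

\begin{lem}\label{LDir}
Let $f=f(x)$ and $g$ be bounded and Lipschitz in $\R^n$, with $|g|\leq M$ in $B_2$. There is $\delta\in(0,\frac18)$, depending only on universal constants and an upper bound for $\|f\|_\infty$, for which $\cH v=f$ has a viscosity solution in $B_\delta$ with $v=g$ outside $B_\delta$ and $|v|\leq M+2$ in $B_\delta$.
\end{lem}

\begin{proof}
We apply Perron's method in $\R^n$ to the penalized data
$$
f_k(x,t)=f(x)-t/k-k\min\{\dist(x,B_\delta),1\}\arctan(t-g(x)).
$$
There are $L_k,M_k>0$ with $f_k(x-y,t)\leq f_k(x,t-L_k|y|)$ and $f_k(\cdot,M_k)<0<f_k(\cdot,-M_k)$. If $w\leq M_k$ is a subsolution, so is each $w(\cdot-y)-L_k|y|$. By Lemma~\ref{Lstab}, so is their supremum over $y$, which is $L_k$-Lipschitz and lies between $w$ and $M_k$. Hence the supremum $v_k$ of all subsolutions $w\leq M_k$ is an $L_k$-Lipschitz subsolution, and $v_k\geq-M_k$.

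Let $E$ be the subgraph of $v_k$. Suppose that a ball $\cB$ touches $E$ from inside at $X$, and that $H_E(X)<f_k(X)$. Then $x_N<M_k$, since otherwise $H_E(X)\geq0$. Shrink $\cB$ so that its closure meets the graph only at $X$. Since $v_k$ is Lipschitz, $X$ lies in the open upper hemisphere. For small $\eps$, the set $E_\eps=E\cup(\bar\cB+\eps e_N)$ is thus the subgraph of a continuous function $w\leq M_k$. Consider the points where $E_\eps$ has an exterior tangent ball. At those in $E$ we have $H_{E_\eps}\leq H_E\leq f_k$. The others lie on the shifted sphere and tend to $X$ as $\eps\to0$. There $H_{E_\eps}<f_k$ for small $\eps$, by Lemma~\ref{Lstab}(i) applied to complements. So $w$ is a subsolution with $w(x)>v_k(x)$, a contradiction. Therefore $v_k$ is a solution.

Lower a ball of radius $r$, centered above a point $x$, until it touches the graph at $Y=(y,v_k(y))$. Then
\begin{equation}\label{ball}
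|y-x|\leq r,\qquad v_k(x)\leq v_k(y),\qquad f_k(Y)\geq H_E(Y)\geq2|P\setminus(E-Y)|_K-Cr^{-s}.
\end{equation}
If $\dist(x,B_\delta)\geq2r$, this forces $v_k(y)\leq g(y)+o(1)$ as $k\to\infty$. With the symmetric bound, we get $v_k\to g$ locally uniformly outside $\bar B_\delta$. In particular $v_k\leq M+1$ in $B_{3/2}\setminus B_{2\delta}$ for large $k$.

Now take $x\in B_\delta$ and $r=1$, and suppose that $v_k(x)>M+2$. Then $|y|<2\delta$, and the symmetric set $\{4\delta<|z|<5\delta,\ |z_N|<\delta\}$ is disjoint from $E-Y$. Half of it lies in $P$, so \eqref{ball} gives $\|f\|_\infty\geq f_k(Y)\geq c\delta^{-s}-C$. This is false for small $\delta$. Arguing likewise from below, we get $|v_k|\leq M+2$ in $B_\delta$.

In $B_\delta\times\R$ the datum is $f(x)-t/k$. By Step~1 of Theorem~\ref{Tdiv}, rescaled, the $v_k$ are locally equicontinuous in $B_\delta$. By Lemma~\ref{Lstab}, a subsequential limit is the required solution.
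\end{proof}

We now complete the proofs of the two main theorems.

\begin{proof}[Proof of Theorem~\ref{T1}]
Combine Theorems~\ref{Tdiv} and~\ref{Tconv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first assertion is local. After translating and rescaling, it suffices to prove it near $0$, assuming that $|u|\leq M$ in $B_2$ and $u\in W^{s,1}(B_2)$. Extend $f$ to a bounded function on $\R^n$ with the same modulus, and let $f_j$ be its mollifications. Choose bounded Lipschitz functions $g_j\to u$ a.e., with $|g_j|\leq M$ in $B_2$. Lemma~\ref{LDir} gives solutions $v_j$ for the data $f_j,g_j$ in a common ball $B_\delta$. By Theorem~\ref{T1}(i) and Lemma~\ref{LSch}, each $v_j$ solves the equation pointwise in $B_\delta$. Since $\cG(-z,-t)=-\cG(z,t)$, formula \eqref{half} becomes
$$
f_j(x)=-2\lim_{\eps\to0}\int_{|z|>\eps}\cG\big(z,v_j(x+z)-v_j(x)\big)\,dz,
$$
locally uniformly in $B_\delta$. After symmetrization, this gives \eqref{weak} for $v_j$ and all Lipschitz test functions compactly supported in $B_\delta$.

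Take $\zeta_i\in C_c^\infty(B_\delta)$ with $0\leq\zeta_i\leq1$ and $\zeta_i\to\chi_{B_\delta}$, bounded in $W^{s,1}(\R^n)$. For $\phi=\zeta_iv_j$ we have
$$
\big|\phi(y)-\phi(x)-\min\{\zeta_i(x),\zeta_i(y)\}(v_j(y)-v_j(x))\big|\leq(M+2)|\zeta_i(y)-\zeta_i(x)| .
$$
Also $t\,\cG(z,t)\geq0$ always, and $t\,\cG(z,t)\geq c|t||z|^{-n-s}$ when $|t|\geq|z|$. Testing with $\phi$ and letting $i\to\infty$ therefore bounds $v_j$ in $W^{s,1}(B_\delta)$, uniformly in $j$.

All the $f_j$ have modulus $\omega$. By Theorem~\ref{T1}(i), a subsequence of $v_j$ converges locally uniformly in $B_\delta$, and a.e.\ in $\R^n$, to a function $v$ with $v=u$ outside $B_\delta$. By Lemma~\ref{Lstab}, $v$ is a viscosity solution in $B_\delta$. It is a weak solution by dominated convergence, and it lies in $W^{s,1}(B_\delta)$ by Fatou's lemma.

The difference $u-v$ is bounded, belongs to $W^{s,1}(B_\delta)$, and vanishes outside $B_\delta$. It therefore belongs to $W^{s,1}(\R^n)$. By dilation and mollification, it is a limit in that space of functions in $C_c^\infty(B_\delta)$. So we may use it as a test function for both $u$ and $v$, and subtract. Since $\cG(z,\cdot)$ is strictly increasing, $u-v$ is constant a.e., and hence zero. This proves the first assertion.

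In cases (i) and (ii), $f$ locally has a modulus satisfying \eqref{osgood}. So $u$ is locally Lipschitz by Theorem~\ref{T1}(ii), and Lemma~\ref{LSch} gives the stated regularity. The curvature $\cH u$ is then continuous. It is at most $f$ on the dense set of points where $u$ is touched from above, and at least $f$ on the dense set where $u$ is touched from below. The equation thus holds everywhere. (The same reasoning justifies the pointwise equation for $v_j$ above.)
\end{proof}

\end{document}
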